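\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Born}{\mathrm{Born}}
\newcommand{\VA}{\mathrm{VA}}
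\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Factorization algebras associated to chiral algebras]{Factorization algebras associated to chiral algebras and an equivalence with vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex curve and $\cA$ an $\cO_X$-flat chiral algebra on $X$ in the sense of Beilinson--Drinfeld. We construct from $\cA$ a factorization algebra in the sense of Costello--Gwilliam, satisfying homotopy descent for Weiss covers. When $X$ is projective, its global sections are the chiral homology of $\cA$. When $X=\CC$, we obtain a functor from vertex algebras to holomorphic factorization algebras. We prove that it is fully faithful at the level of $\infty$-categories, and left adjoint to the functor by which Costello and Gwilliam extract a vertex algebra. Vertex algebras are thus equivalent to the holomorphic factorization algebras generated by their observables of bounded energy. In particular, the completed toroidal factorization envelopes on $\CC$ are determined by their vacuum modules.
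\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vertex algebras describe the local operators of a chiral conformal field theory. They have two geometric counterparts. The chiral algebras of Beilinson and Drinfeld \cite{BD} are $\cD$-modules on an algebraic curve. Their global invariant is chiral homology, a derived version of the dual of the space of conformal blocks. The factorization algebras of Costello and Gwilliam \cite{CG} assign a complex of observables to each open subset of a Riemann surface, and these complexes glue by a homotopical descent axiom.

Costello and Gwilliam extract a vertex algebra $\bV(\cF)$ from any suitable holomorphic prefactorization algebra $\cF$ on $\CC$. The affine \cite{CG}, Virasoro \cite{Wi} and toroidal \cite{SWW} vacuum modules have all been realized in this way. Three general questions lie behind these examples. Does every vertex algebra, or every chiral algebra, come from a factorization algebra? Do the global sections of that factorization algebra compute chiral homology? To what extent is $\cF$ determined by $\bV(\cF)$? The purpose of this paper is to answer them.

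\begin{theorem}\label{thmA}
Let $\cA$ be an $\cO_X$-flat chiral algebra on a smooth connected complex curve $X$. There is a multiplicative factorization algebra $\cF_{\cA}$ on $X^{an}$, functorial in $\cA$, which satisfies homotopy descent for all Weiss covers. If $X$ is projective, then
\[
\cF_{\cA}(X)\simeq C^{ch}(X,\cA),
\]
the complex computing the chiral homology of $\cA$.
\end{theorem}

Let $\VA$ be the category of $\Z$-graded vertex algebras whose weights are bounded below. We make no finiteness assumption. Let $\Hol$ be the $\infty$-category of admissible holomorphic prefactorization algebras on $\CC$. Admissibility (Definition \ref{admissible}) asks that the observables of bounded energy on a disc form an ordinary vector space in cohomological degree zero, and that the energy be bounded below. We call $\cF$ \emph{minimal} if it is generated, in the homotopical sense, by these observables (Definition \ref{minimal}).

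\begin{theorem}\label{thmB}
For $V\in\VA$, let $\cF_V$ be the factorization algebra of the chiral algebra that $V$ defines on $X=\CC$.
\begin{enumerate}
\item $\cF_V$ is holomorphic, admissible and minimal, and $\bV(\cF_V)\cong V$ naturally in $V$.
\item For every $\cF\in\Hol$, the functor $\bV$ induces an equivalence
\[
\Map_{\Hol}(\cF_V,\cF)\simeq \Hom_{\VA}(V,\bV(\cF)).
\]
\item The functors $V\mapsto\cF_V$ and $\bV$ are inverse equivalences between $\VA$ and the full subcategory of minimal objects of $\Hol$.
\end{enumerate}
\end{theorem}

Minimality cannot be dropped from (3): Example \ref{phantom} is a nontrivial admissible factorization algebra whose vertex algebra is $\CC$. On the other hand, completed factorization envelopes are minimal (Corollary \ref{envelopes}). The situation resembles that of a real reductive group, with $V$ in the role of a Harish-Chandra module and $\cF_V$ in the role of its minimal globalization \cite{Sc}.

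We treat only complex dimension one, and only vertex algebras concentrated in cohomological degree zero. Our setting differs from that of \cite[Chapter 5]{CG} in three ways. As in \cite{Br}, we ask for invariance under dilations as well as translations and rotations, and we use bornological rather than differentiable vector spaces. We also impose positivity of the energy on spectral subspaces, and not only on individual eigenspaces.

\subsection{Vertex algebras and factorization algebras}

The closest earlier result is due to Bruegmann \cite{Br}. He attaches to every $\Z$-graded vertex algebra $V$ a factorization algebra on $\CC$ from which $V$ can be recovered. It takes values in complete bornological vector spaces and satisfies the underived form of descent. Theorem \ref{thmA} gives descent at the level of complexes and on all curves, which is what allows higher chiral homology to appear. Parts (2) and (3) of Theorem \ref{thmB} turn the one-sided inverse into an adjunction and an equivalence.

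Nishinaka \cite{Ni} and Vicedo \cite{Vi} obtain enveloping vertex algebras from factorization envelopes. Hennion and Kapranov \cite{HK} pass from algebraic to analytic factorization algebras in a holonomic situation, where the result is locally constant. Moriwaki \cite{Mo} globalizes a completion of the Heisenberg vertex algebra by a left Kan extension from discs, following the topological theory \cite{AF}.

\subsection{Factorization algebras from chiral algebras}

A chiral algebra determines a $\cD$-module $B_I$ on $X^I$ for each finite set $I$. We define $\cF_{\cA}(U)$ by gluing the complexes of compactly supported currents on $U^I$ with coefficients in $B_I$, along all maps of finite sets. This is an analytic version of homology over the unital Ran space \cite{Ga2}. Descent is then nearly automatic, and the global statement follows from GAGA and the contractibility of the Ran space.

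The converse is the harder part. The complex that $\cF_V$ assigns to a disc contains infinite sums of local operators, so it is not visibly generated by $V$. We resolve the analytic functionals on $U^n$ by letting the $n$ points collide one at a time. Each term of the resolution consists of functionals on a configuration space, with coefficients in convergent power series in the relative positions of the colliding points. Those relative positions have \emph{negative} weight. The coefficients therefore have bounded energy, and minimality follows.

\subsection{Outline of paper}

Section \ref{sec2} fixes our coefficients and recalls what we need about chiral algebras. Section \ref{sec3} introduces holomorphic prefactorization algebras, the functor $\bV$, and minimality. Theorem \ref{thmA} is proved in Section \ref{sec4}. In Section \ref{sec5} we take $X=\CC$, prove Theorem \ref{thmB}, and apply it to factorization envelopes.

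\section{Vertex algebras and chiral algebras}\label{sec2}

\subsection{Conventions}

Complexes are cohomologically graded, and total complexes are formed with direct sums. We write $D$ for the open unit disc and $D^\times=D\setminus\{0\}$.

The objects of the categories over which we form bar complexes are finite sets, possibly with extra structure. We always form these complexes relative to bijections. Thus the term of simplicial degree $p$ is a colimit over the \emph{groupoid} of strings of $p$ arrows. For linear categories, the tensor products are taken over the groupoid of bijections. All automorphism groups are finite, so these operations are exact and the bar complexes compute the usual homotopy colimits. The advantage is that disjoint union of strings, combined with the Eilenberg--Zilber shuffle map, is strictly associative and commutative.

\subsection{Bornological coefficients}

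Consider the Banach spaces $\ell^1(\Sigma)$, with $\Sigma$ countable, and the bounded maps between them. Let $\Born$ be the category of linear contravariant functors from this category to vector spaces. We write $E(\Sigma)$ for the value of $E$ on $\ell^1(\Sigma)$. This is a Grothendieck abelian category in which limits and colimits are computed for each $\Sigma$ separately. The rule $\ell^1(\Sigma)\otimes\ell^1(\Sigma')=\ell^1(\Sigma\times\Sigma')$ extends by Day convolution to a closed symmetric monoidal structure. It is a small version of the abelian envelope of Ind-Banach spaces used in \cite{PS,BKK}.

A complete bornological space $E$ defines an object whose value at $\Sigma$ is the space of bounded $\Sigma$-families in $E$. The dual of a Fr\'echet space is given its equicontinuous bornology. A vector space $V$ defines the object $\Sigma\mapsto V\otimes\ell^\infty(\Sigma)$, and we call such objects \emph{discrete}. A complex is \emph{dg-flat} if its terms are flat and tensoring with it preserves acyclic complexes. A bounded above complex of flat objects is dg-flat.

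\begin{lemma}\label{born}
\begin{enumerate}
\item Discrete objects are projective and flat. They form a full subcategory equivalent to vector spaces.
\item Duals of nuclear Fr\'echet spaces, and spaces of compactly supported smooth forms, are flat. Their tensor product in $\Born$ is the completed bornological tensor product.
\item If a complex of Fr\'echet spaces has differentials with closed range, then the cohomology in $\Born$ of its dual is the dual of its cohomology.
\item If $A$ is dg-flat and its cohomology is discrete and lies in degree zero, then $\tau_{\le0}A$ is dg-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Yoneda lemma. For (2), we first show that $\ell^1(\Sigma)$ is flat. A separable Banach space is a quotient of $\ell^1$. Hence a finitely presented object has a resolution by representables in which each term surjects onto the kernel of the next map. Tensoring with $\ell^1(\Sigma)$ replaces each Banach space $E$ by $\ell^1(\Sigma,E)$, and this preserves kernels and surjections.

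The spaces in (2) are unions of Banach spaces along nuclear maps, and a nuclear map factors through $\ell^1$. They are therefore filtered colimits of representables, which gives both assertions.

Part (3) follows from the open mapping and Hahn--Banach theorems. For (4), choose a quasi-isomorphism $H^0(A)\to A$. Its cone is acyclic and dg-flat, so it stays acyclic after tensoring with any object. Its objects of cycles are then flat, and $Z^0(A)$ is one of them.
\end{proof}

For a complex manifold $Z$, let $\cO'(Z)$ be the dual of $\cO(Z)$, and let $\Dol(Z)$ be the dual of the Dolbeault complex $\Omega^{0,*}(Z)$. Both are covariant in $Z$. By Lemma \ref{born} and the kernel theorems \cite{Gr}, both take products to tensor products. If $Z$ is Stein, then $\Dol(Z)\to\cO'(Z)$ is a surjective quasi-isomorphism.

\subsection{Chiral algebras}\label{chiral}

We refer to \cite{FBZ} for vertex algebras. Ours are graded, $V=\bigoplus_{l\in\Z}V_l$ with $V_l=0$ for $l\ll0$, and morphisms preserve the grading. We write $V_{\le N}=\bigoplus_{l\le N}V_l$.

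A map of finite sets $\varphi:I\to J$ induces $\Delta_\varphi:X^J\to X^I$. By \cite[\S3.4]{BD}, a unital chiral algebra $\cA$ on $X$ determines the following data.
\begin{itemize}
\item For each finite set $I$, there is a quasi-coherent left $\cD$-module $B_I$ on $X^I$ with no sections supported on the diagonals. We have $B_\emptyset=\CC$ and $B_{pt}=\cA\otimes\omega_X^{-1}$.
\item For each $\varphi:I\to J$, there is a horizontal map $\nu:\Delta_\varphi^*B_I\to B_J$. These maps are compatible with composition, and $\nu$ is an isomorphism if $\varphi$ is surjective.
\item On the open set where the points labelled by $I_1$ differ from those labelled by $I_2$, there is a factorization isomorphism $B_{I_1}\boxtimes B_{I_2}\cong B_{I_1\sqcup I_2}$. These isomorphisms are associative, commutative and compatible with $\nu$.
\end{itemize}

We assume throughout that $\cA$ is $\cO_X$-flat. Then every $B_I$ is flat. Indeed, restriction of $B_I$ to a diagonal has no higher Tor. So its derived restriction to each stratum of the diagonal stratification is an external product of flat sheaves. Thus $B_I$ has no higher Tor with any residue field, which on a smooth variety implies flatness.

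A vertex algebra $V$ defines a chiral algebra on the affine line, equivariant for the affine group \cite[Chapters 19--20]{FBZ}. Here $B_I$ is a translation-invariant graded submodule of
\[
V^{\otimes I}\otimes\CC[z_i,(z_i-z_j)^{-1}],
\]
where $z_i$ has weight $-1$ and the connection is $\nabla_i=\partial_{z_i}+T_i$. We have $B_{pt}=V[z]$. The module $B_{\{1,2\}}$ consists of the sums $\sum f\,a\otimes b$ for which $\sum f\,Y(a,z_1-z_2)b$ has no pole on the diagonal, and $\nu$ is the value of this expression at $z_1=z_2$.

\section{(Pre)factorization algebras and their weight spaces}\label{sec3}

A prefactorization algebra $\cF$ on $X$ assigns a complex in $\Born$ to each open set. It has associative, symmetric and unital products $\cF(U_1)\otimes\cdots\otimes\cF(U_k)\to\cF(U)$ for disjoint $U_i\subset U$. An open cover $\{U_\alpha\}$ of $U$ is a \emph{Weiss cover} if every finite subset of $U$ lies in some $U_\alpha$. We call $\cF$ a \emph{factorization algebra} if, for every Weiss cover, the map
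\[
\operatorname{Tot}\Big(\cdots\to\bigoplus_{\alpha,\beta}\cF(U_\alpha\cap U_\beta)\to\bigoplus_\alpha\cF(U_\alpha)\Big)\longrightarrow\cF(U)
\]
is a quasi-isomorphism. It is \emph{multiplicative} if $\cF(U_1)\otimes\cF(U_2)\to\cF(U_1\sqcup U_2)$ is a quasi-isomorphism for all disjoint $U_1,U_2$ \cite[Chapter 6]{CG}.

\subsection{Holomorphic prefactorization algebras}

Let $\bS$ be the category of finite formal disjoint unions $U=\bigsqcup_tU_t$ of open subsets of $\CC$. A morphism $U\to U'$ assigns to each summand $U_t$ a summand of $U'$ and an affine map $z\mapsto a_t+\lambda_tz$ into it, with $\lambda_t\ne0$. The resulting map $U\to U'$ must be injective. A \emph{family} of morphisms over a Stein manifold $Z$ is given by holomorphic functions $a_t,\lambda_t$ on $Z$. For a finite set $S$, we write $S\times D$ for the union of $S$ copies of $D$.

\begin{dfn}
A \emph{holomorphic precosheaf} $\Phi$ assigns a complex $\Phi(U)$ in $\Born$ to each $U\in\bS$, and a chain map
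\[
\Dol(Z)\otimes\Phi(U)\to\Phi(U')
\]
to each family of morphisms over $Z$. These maps are natural in $Z$, unital, and compatible with composition of families. We call $\Phi$ \emph{strict} if they factor through $\cO'(Z)\otimes\Phi(U)$.

A \emph{holomorphic prefactorization algebra} is a holomorphic precosheaf that is symmetric monoidal for disjoint union, compatibly with families. A \emph{weak equivalence} is a morphism that is a quasi-isomorphism on each open subset of $\CC$.
\end{dfn}

Thus a holomorphic prefactorization algebra is an affine-invariant prefactorization algebra on $\CC$ whose products depend holomorphically on the positions of the open sets, up to the homotopies recorded by $\Dol$. A lax symmetric monoidal precosheaf also defines one: keep its values on open subsets of $\CC$, and assign tensor products of these to formal unions.

Dilations make the convolution algebra $\cO'(D^\times)$ act on $H^*(\Phi(D))$. For a function $f=\sum_lf_lq^l$ on $D^\times$, put
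\[
p_l(f)=f_l,\qquad e_N(f)=\sum_{l\le N}f_l .
\]
The second sum converges by Cauchy's estimates. Both functionals are idempotents of $\cO'(D^\times)$. The first projects onto weight $l$, and the second onto weights at most $N$.

\begin{dfn}\label{admissible}
A holomorphic prefactorization algebra $\cF$ is \emph{admissible} if:
\begin{itemize}
\item $\cF(D)$ is dg-flat;
\item for every $N$, the object $e_NH^*(\cF(D))$ is discrete and lies in degree zero;
\item $e_NH^*(\cF(D))=0$ for $N\ll0$.
\end{itemize}
We then put $\bV(\cF)=\bigoplus_lp_lH^0(\cF(D))$. We write $\Hol$ for the $\infty$-category obtained from admissible algebras by inverting the weak equivalences.
\end{dfn}

\subsection{Operations on weight spaces}

For a finite set $S$ and $U\in\bS$, let $E_S(U)$ be the space of morphisms $S\times D\to U$, $z\mapsto a_s+q_sz$, under which the \emph{closed} discs have disjoint images inside $U$. It is the open subset of the Stein manifold $\Conf_S(U)\times(\CC^\times)^S$ defined by
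\[
\log|q_s|-\log\operatorname{dist}(a_s,\partial U)<0,\qquad\frac{|q_s|+|q_{s'}|}{|a_s-a_{s'}|}<1 .
\]
The second condition applies to distinct centres in the same summand. The left-hand sides are plurisubharmonic, so $E_S(U)$ is Stein.

A \emph{labelled set} is a pair $x=(S,N)$ with $N:S\to\Z$. Put $e_x=\bigotimes_se_{N_s}$. The algebra $\cO'((D^\times)^S)$ acts on $\cO'(E_S(U))$ by precomposition, and we define a strict holomorphic precosheaf by
\[
P_x(U)=\cO'(E_S(U))\,e_x .
\]
For $y=(S',N')$, put $\bW(x,y)=e_yP_x(S'\times D)$. Composition of embeddings makes $\bW$ a symmetric monoidal category enriched in $\Born$, in which the identity of $x$ is $e_x$. A strict precosheaf $\Phi$ defines a $\bW$-module
\[
\Phi^w(x)=e_x\Phi(S\times D).
\]

Let $W$ be a module in $\Born$ over the convolution algebra $\cO'((\CC^\times)^S)$. Define a strict precosheaf by
\[
\Ind(W)(U)=\cO'(\Conf_S(U))\otimes W .
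\]
A morphism of $\bS$ moves the configuration, and acts on $W$ through its derivatives at the points of the configuration.

\begin{lemma}\label{Px}
Let $R_x=\cO'((\CC^\times)^S)e_x$. Then $P_x\cong\Ind(R_x)$.
\end{lemma}

\begin{proof}
The fibres of $E_S(U)\to\Conf_S(U)$ are connected Reinhardt domains containing a small punctured polydisc. A function on $E_S(U)$ therefore has a Laurent expansion in the $q_s$, with coefficients holomorphic on $\Conf_S(U)$. The projector $e_x$ retains the terms whose exponents are at most $N_s$. Such a series converges for small $q_s$ if and only if it converges for all $q_s\neq0$. So $e_x$ has the same image on $\cO(E_S(U))$ as on $\cO(\Conf_S(U)\times(\CC^\times)^S)$. Now take duals.
\end{proof}

A \emph{discrete weight algebra} is a symmetric monoidal $\bW$-module $A$ whose value $A(N)$ on a single point labelled $N$ is discrete, and is zero for $N\ll0$. An admissible $\cF$ defines one, with $A(N)=e_NH^0(\cF(D))$. The next lemma is a form of the description of vertex algebras by their correlation functions \cite{Hu,Br}. The vertex operator it produces is that of \cite[Chapter 5]{CG}, up to the sign of the grading.

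\begin{lemma}\label{weightalg}
If $A$ is a discrete weight algebra, then $V=\bigoplus_lp_lA(l)$ is a vertex algebra. The functor $A\mapsto V$ is fully faithful. In particular, $\bV$ is a functor $\Hol\to\VA$.
\end{lemma}

\begin{proof}
The idempotents identify $A(N)$ with the finite sum $V_{\le N}$. So the structure of $A$ is determined by the action of the spaces
\[
p_l\,\cO'(E_k(D))\,(p_{l_1}\otimes\cdots\otimes p_{l_k}).
\]
This space is dual to the space of holomorphic functions on $\Conf_k(\CC)$ that are homogeneous of degree $l-\sum l_i$. The latter is reflexive, and $\Conf_k(\CC)$ is connected. Hence the action on vectors $a_i\in V_{l_i}$ is the same as one such function
\[
\mu_l(a_1,z_1;\dots;a_k,z_k),
\]
with values in a finite-dimensional subspace of $V_l$. Write $\mu=\sum_l\mu_l$. These functions are symmetric, and the unit axiom gives $\mu(a,0)=a$.

Composing two operations through $p_m$ extracts a Laurent coefficient in the scale $q$ of the intermediate disc. The composition axiom therefore says that, for small $q\ne0$,
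\begin{equation}\label{ope}
\mu_l(\mathbf b;a_1,z+qz_1;\dots;a_k,z+qz_k)=\sum_mq^{m-\sum l_i}\mu_l\big(\mathbf b;\mu_m(a_1,z_1;\dots;a_k,z_k),z\big).
\end{equation}
Here $\mathbf b$ is any list of further insertions away from $z$.

Let $\vac$ be the value of $\mu$ with no insertions. Put
\[
Ta=\partial_z\mu(a,z)|_{z=0},\qquad Y(a,z)b=\mu(a,z;b,0).
\]
The case $k=0$ of \eqref{ope} gives the vacuum axioms and $T\vac=0$. The case $k=1$ shows that differentiating in the position of $a$ replaces $a$ by $Ta$. The case $k=2$ with $\mathbf b$ empty gives $(\partial_{z_1}+\partial_{z_2})\mu=T\mu$. Together these give the translation axiom.

Suppose $V_m=0$ for $m<m_0$. By \eqref{ope}, the function $\mu_l(a,z;b,w;c,0)$ has poles of finite order along $z=w$, $z=0$ and $w=0$. The order along $z=w$ is at most $l_a+l_b-m_0$, independently of $c$ and $l$. Being homogeneous, the function is rational. Again by \eqref{ope}, its expansions for $|w|\ll|z|$ and $|z|\ll|w|$ are the weight $l$ components of $Y(a,z)Y(b,w)c$ and $Y(b,w)Y(a,z)c$. This proves locality.

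Finally, \eqref{ope} shows that $Y(a_1,z_1)\cdots Y(a_k,z_k)\vac$ is an expansion of $\mu$. So a graded linear map preserves all the $\mu_l$ if and only if it is a map of vertex algebras.
\end{proof}

\subsection{Minimal precosheaves}

For a $\bW$-module $A$ in complexes, let $LA(U)=\BarC(P(U),\bW,A)$. Its term of simplicial degree $p$ is
\[
\bigoplus_{x_0,\dots,x_p}P_{x_0}(U)\otimes\bW(x_1,x_0)\otimes\cdots\otimes\bW(x_p,x_{p-1})\otimes A(x_p),
\]
taken relative to bijections. This is a strict holomorphic precosheaf. The functor $L$ is exact and preserves quasi-isomorphisms, because $P_x(U)$ and $\bW(x,y)$ are flat. Since $e_yP_x(S'\times D)=\bW(x,y)$, an extra degeneracy shows that
\begin{equation}\label{unit}
(LA)^w\to A\quad\text{is a quasi-isomorphism.}
\end{equation}
For strict $\Phi$ there is a natural map $L\Phi^w\to\Phi$.

To treat precosheaves that are not strict, we need one more bar complex. Let $\overline E_S(S')$ be the Stein manifold of morphisms $S\times D\to S'\times D$ which, over each target disc, either are the identity of a single disc or belong to some $E_k(D)$. The complexes $\bD(S,S')=\Dol(\overline E_S(S'))$ form a symmetric monoidal dg category. Any holomorphic precosheaf $\Phi$ gives a $\bD$-module $S\mapsto\Phi(S\times D)$. Put
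\[
\Phi'(U)=\BarC(\Dol(E(U)),\bD,\Phi),\qquad\Phi^\sharp(U)=\BarC(\cO'(E(U)),\bD,\Phi).
\]
There are natural maps $\Phi^\sharp\leftarrow\Phi'\to\Phi$, and $\Phi^\sharp$ is strict. The map $\Phi'\to\Phi^\sharp$ is a surjective quasi-isomorphism, because each $E_S(U)$ is Stein. Disjoint union of strings shows that $L$, $(-)'$ and $(-)^\sharp$ preserve lax symmetric monoidal structures.

\begin{lemma}\label{rect}
For every labelled set $x=(S,N)$, the map $e_xH^*\Phi'(S\times D)\to e_xH^*\Phi(S\times D)$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $\Phi(S\times D)\simeq\BarC(\bD(-,S),\bD,\Phi)$. The cone of $\Phi'(S\times D)\to\Phi(S\times D)$ is therefore quasi-isomorphic to $\BarC(K,\bD,\Phi)$, where $K=\bD(-,S)/\Dol(E(S\times D))$. Shrinking every target disc sends $\overline E$ into $E$. So $\Dol((D^\times)^S)$ acts on $K$ by zero, and the idempotent $e_x$ kills the cohomology of the cone.
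\end{proof}

\begin{dfn}\label{minimal}
For a holomorphic precosheaf $\Phi$, put
\[
\LL\Phi=L(\Phi^\sharp)^w\times_{\Phi^\sharp}\Phi' .
\]
We call $\Phi$ \emph{minimal} if the map $\LL\Phi\to\Phi'\to\Phi$ is a quasi-isomorphism on every open subset of $\CC$.
\end{dfn}

The projection $\LL\Phi\to L(\Phi^\sharp)^w$ is a quasi-isomorphism. Thus minimality says that $\Phi$ is the homotopy left Kan extension of its parts of bounded weight.

\begin{prop}\label{closure}
\begin{enumerate}
\item Minimality is preserved by quasi-isomorphisms, shifts, direct sums, retracts and filtered colimits. If two terms of a short exact sequence are minimal, so is the third.
\item A strict precosheaf $\Phi$ is minimal if and only if $L\Phi^w\to\Phi$ is a quasi-isomorphism on every open subset of $\CC$.
\item Suppose that $W$ is a filtered colimit of $\cO'((\CC^\times)^S)$-modules, on each of which some $e_x$ acts as the identity. Then $\Ind(W)$ is minimal.
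\end{enumerate}
\end{prop}

\begin{proof}
The functor $\LL$ is exact, preserves quasi-isomorphisms, and commutes with sums and filtered colimits. This gives (1). It follows that the total complex of a bounded above complex of minimal precosheaves is minimal.

If $\Phi$ is strict, then $\Phi'\to\Phi$ factors through a map $\Phi^\sharp\to\Phi$. By Lemma \ref{rect}, this map is a quasi-isomorphism after applying $(-)^w$. So $\LL\Phi\to L\Phi^w$ is a quasi-isomorphism over $\Phi$, which gives (2).

For (3), let $E$ be any object of $\Born$. We have $(P_x\otimes E)^w=\bW(x,-)\otimes E$, so an extra degeneracy and (2) show that $P_x\otimes E$ is minimal. By (1) we may assume that $e_xW=W$. Then $W$ is a unital $R_x$-module, and has the bar resolution
\[
\cdots\to R_x\otimes R_x\otimes W\to R_x\otimes W\to W\to0 .
\]
The functor $\Ind$ is exact. By Lemma \ref{Px}, we obtain a resolution of $\Ind(W)$ by the minimal precosheaves $P_x\otimes R_x^{\otimes p}\otimes W$.
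\end{proof}

\section{Factorization algebras from chiral algebras}\label{sec4}

In this section $X$ is a smooth connected complex curve and $\cA$ is an $\cO_X$-flat chiral algebra on $X$.

\subsection{Currents with coefficients in a $\cD$-module}

Let $Y$ be an analytic open subset of $X^J$, and let $M$ be an $\cO$-flat quasi-coherent left $\cD$-module on $X^J$. Let $\mathcal K^\Sigma$ be the sheaf of locally bounded $\Sigma$-families of currents on $Y$, with currents of dimension $r$ placed in degree $-r$. Define a complex in $\Born$ by
\[
C(Y,M)(\Sigma)=\Gamma_c\big(Y,\mathcal K^\Sigma\otimes_{\cO}M^{an}\big).
\]
Its differential is the de Rham differential twisted by the connection of $M$. We use three properties of this complex.

\begin{itemize}
\item[(C1)] The sheaves $\mathcal K^\Sigma\otimes M^{an}$ are fine. So for any open cover of $Y$, the augmented \v Cech complex of each term of $C(-,M)$ is exact.
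\item[(C2)] Suppose that $Y$ lies in an affine open subvariety $Y_0$. Then
\[
C(Y,M)=C(Y,\cO)\otimes_{\cO(Y_0)}M(Y_0).
\]
By Lazard's theorem, $M(Y_0)$ is a filtered colimit of free modules of finite rank. Hence the terms of $C(Y,M)$ are flat. For two such open sets, the external product $C(Y_1,M_1)\otimes C(Y_2,M_2)\to C(Y_1\times Y_2,M_1\boxtimes M_2)$ is an isomorphism.
\item[(C3)] Let $\varphi:I\to J$, let $U\subset X$ be open, and let $M$ be a module on $X^I$. Pushforward of currents gives a chain map $C(U^J,\Delta_\varphi^*M)\to C(U^I,M)$, locally of the form $\alpha\otimes\Delta_\varphi^*m\mapsto\Delta_{\varphi*}\alpha\otimes m$. It is natural in $M$ and strictly compatible with composition.
\end{itemize}

\subsection{The factorization algebra $\cF_{\cA}$}

\begin{dfn}\label{FA}
For an open set $U\subset X^{an}$, let $\cF_{\cA}(U)$ be the total complex of the simplicial complex
\[
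\cF_{\cA}(U)_p=\colim_{I_0\to\cdots\to I_p}C\big(U^{I_p},\Delta^*B_{I_0}\big).
\]
The colimit is over the groupoid of strings of maps of finite, possibly empty, sets, and $\Delta:X^{I_p}\to X^{I_0}$ is induced by the composite map. The face $d_0$ applies $\nu$. The face $d_p$ pushes forward along $U^{I_p}\to U^{I_{p-1}}$. The other faces compose adjacent maps.
\end{dfn}

Let $U_1,U_2\subset U$ be disjoint. Disjoint union of strings, the external product of currents and the factorization isomorphism give maps
\begin{equation}\label{product}
\cF_{\cA}(U_1)_p\otimes\cF_{\cA}(U_2)_p\to\cF_{\cA}(U)_p .
\end{equation}
They commute with faces and degeneracies. Combined with the shuffle map, they make $\cF_{\cA}$ a prefactorization algebra. The unit is $1\in B_\emptyset$.

\begin{prop}\label{descent}
$\cF_{\cA}$ is a multiplicative factorization algebra.
\end{prop}

\begin{proof}
Let $\{U_\alpha\}$ be a Weiss cover of $U$. For every finite set $J$, the sets $U_\alpha^J$ cover $U^J$, and $U_\alpha^J\cap U_\beta^J=(U_\alpha\cap U_\beta)^J$. By (C1), the augmented \v Cech complex is exact for each string and each degree of currents. All terms lie in non-positive degrees, so descent follows.

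For multiplicativity, note first that $\cF_{\cA}(\emptyset)$ comes from the constant simplicial object $\CC$. So we may assume that $U_1$ and $U_2$ are nonempty. Each then misses a point of $X$, and lies in an affine curve.

The space $(U_1\sqcup U_2)^{I_p}$ is the disjoint union of the products $U_1^{J_1}\times U_2^{J_2}$ over all decompositions $I_p=J_1\sqcup J_2$. By taking preimages, such a decomposition splits the whole string into two strings. Hence, by (C2), the map \eqref{product} is an isomorphism when $U=U_1\sqcup U_2$. The Eilenberg--Zilber theorem completes the proof.
\end{proof}

\subsection{Global sections and chiral homology}

Assume now that $X$ is projective. Let $\mathrm{Surj}$ be the category of nonempty finite sets and surjections. Chiral homology is the de Rham homology of the Ran space \cite[\S4.2]{BD}:
\[
C^{ch}(X,\cA)=\operatorname*{hocolim}_{J\in\mathrm{Surj}^{op}}R\Gamma\big(X^J,\Omega^\bullet\otimes B_J\big)[2|J|].
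\]
The transition maps are induced by the trace maps $\Delta_*\omega_{X^J}[|J|]\to\omega_{X^{J'}}[|J'|]$ of right $\cD$-modules. We use that $C^{ch}(X,\omega_X)\simeq\CC$, which is the contractibility of the Ran space \cite[Proposition 4.3.3]{BD}.

\begin{lemma}\label{gaga}
The complex $C(X^J,M)$ is naturally quasi-isomorphic to the discrete complex $R\Gamma(X^J,\Omega^\bullet\otimes M)[2|J|]$. Moreover,
\[
C^{ch}(X,\cA)\simeq\operatorname*{hocolim}_{J\in\mathrm{Surj}^{op}}C(X^J,B_J).
\]
\end{lemma}

\begin{proof}
Filtering by holomorphic degree reduces the first assertion to the Dolbeault complex of currents with values in a flat quasi-coherent sheaf. Such a sheaf has a left resolution by direct sums of line bundles. By flatness, the resolution stays exact after tensoring with $\mathcal K^\Sigma$. By fineness, it stays exact on global sections. For a line bundle, the assertion follows from GAGA and Lemma \ref{born}(3), since Dolbeault cohomology is finite-dimensional.

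Currents of top holomorphic form degree resolve $\omega_{X^J}[|J|]$ as a right $\cD$-module. After the usual normalization by powers of $2\pi i$, pushforward of currents along a diagonal represents the trace map. There are no negative Ext groups from the source of a trace map to its target. So a coherent system of trace maps is determined, up to equivalence, by their homotopy classes. Tensoring with the flat modules $B_J$ and taking de Rham cohomology gives the second assertion.
\end{proof}

By the lemma, we may work with complexes of vector spaces for the rest of this section. It remains to compare arbitrary maps of finite sets with surjections. The next argument is adapted from \cite{Ga1}.

For a finite set $I$, let $\mathcal C_I$ be the category of maps $\varphi:I\to J$ with $J$ nonempty, whose morphisms are surjections under $I$. For a module $M$ on $X^I$, put
\[
\Ran(I,M)=\operatorname*{hocolim}_{\varphi\in\mathcal C_I^{op}}C(X^J,\Delta_\varphi^*M).
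\]

\begin{lemma}\label{marked}
Pushforward $\Ran(I,M)\to C(X^I,M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $Q$ be the homotopy colimit of $C(X^{I\sqcup J},M\boxtimes\cO)$ over $J\in\mathrm{Surj}^{op}$. By the K\"unneth formula and contractibility of the Ran space, $Q\to C(X^I,M)$ is a quasi-isomorphism.

Forgetting $\varphi$ and pushing forward along the surjection $(\varphi,\mathrm{id}):I\sqcup J\to J$ gives a map $a:\Ran(I,M)\to Q$. The functor $J\mapsto(I\to I\sqcup J)$ gives a map $b:Q\to\Ran(I,M)$. Both commute with the maps to $C(X^I,M)$.

The surjections $(\varphi,\mathrm{id})$ form a natural transformation from the endofunctor $\varphi\mapsto(I\to I\sqcup J)$ of $\mathcal C_I$ to the identity. It gives a homotopy between $ba$ and the identity. So on cohomology, the map in the statement is a retract of an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
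By Proposition \ref{descent}, only the statement about global sections remains. Consider the bisimplicial complex
\[
Q_{p,r}=\colim_{I_0\to\cdots\to I_p\to J_0\twoheadrightarrow\cdots\twoheadrightarrow J_r}C\big(X^{J_r},\Delta^*B_{I_0}\big),
\]
in which the $J_i$ are nonempty. We compute its total complex in two ways.

Fix the string of $I$'s. In the $r$-direction we obtain $\Ran(I_p,\Delta^*B_{I_0})$, which by Lemma \ref{marked} is quasi-isomorphic to $C(X^{I_p},\Delta^*B_{I_0})$. So the total complex is quasi-isomorphic to $\cF_{\cA}(X)$.

Fix instead the string of $J$'s. In the $p$-direction we obtain a homotopy colimit over finite sets mapping to $J_0$. This category has a terminal object, so the result is $C(X^{J_r},\Delta^*B_{J_0})=C(X^{J_r},B_{J_r})$. What remains is the bar complex of $J\mapsto C(X^J,B_J)$ over $\mathrm{Surj}^{op}$. By Lemma \ref{gaga}, this is $C^{ch}(X,\cA)$.
\end{proof}

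\begin{rmk}
A quasi-conformal vertex algebra $V$, for instance a conformal one, defines an $\cO$-flat chiral algebra on every curve \cite[Chapter 19]{FBZ}. An \'etale coordinate identifies this chiral algebra with the pullback of the one on the affine line. So $V$ defines a factorization algebra on every compact Riemann surface. It agrees with $\cF_V$ on small coordinate discs, and its global sections are the chiral homology of $V$.
\end{rmk}

\section{$X=\CC$ and the equivalence with vertex algebras}\label{sec5}

Fix $V\in\VA$, and let $B_I$ be the associated graded modules over $\CC[z_i:i\in I]$ from Section \ref{chiral}.

\subsection{A holomorphic model}\label{model}

Let $\Theta_j$ be the free module of rank one on $\partial_{z_j}$, which has weight $1$. We consider the flat graded modules over $\CC[z]=\CC[z_j:j\in J]$ of the form
\begin{equation}\label{M}
M=\Delta_\varphi^*B_I\otimes\bigotimes_{j\in J}\Theta_j^{l_j},\qquad\varphi:I\to J,\quad l_j\in\Z .
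\end{equation}
For a decomposition $J=\bigsqcup_tJ_t$, let $M_t$ be the module of the same kind attached to $\varphi^{-1}(J_t)\to J_t$. Factorization identifies $M$ with $\boxtimes_tM_t$ after inverting the differences of coordinates from different parts.

For $U=\bigsqcup_tU_t\in\bS$, we extend $M$ to $U^J$ by placing $\boxtimes_tM_t$ on the component $\prod_tU_t^{J_t}$. A family of morphisms $U\to U'$ over $Z$ gives a map $Z\times U^J\to U'^J$. Factorization and affine equivariance identify the pullbacks of $M$ from $U^J$ and from $U'^J$ to $Z\times U^J$. Here we use that the differences to be inverted are nowhere vanishing functions.

Suppose now that $G$ is a strict precosheaf for which $\cO(Z\times U^J)$ acts on $\cO'(Z)\otimes G(U)$, compatibly with families. An example is $G(U)=\cO'(U^J)$. Then $U\mapsto G(U)\otimes_{\CC[z]}M$ is again a strict precosheaf, which we denote by $G\otimes M$. It is exact in $G$.

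Let $M=\Delta_\varphi^*B_I$. Restricting currents to holomorphic forms maps $C(U^J,M)$ onto the Spencer complex
\[
\overline C(U^J,M)=\cO'(U^J)\otimes_{\CC[z]}\Big(M\otimes\textstyle\bigwedge^\bullet\bigoplus_j\Theta_j\Big)
\]
of the right $\cD$-module $\cO'(U^J)\otimes M$. This map is a quasi-isomorphism, because $U^J$ is Stein and $M$ is flat. It commutes with pushforwards and external products.

Replacing $C$ by $\overline C$ in Definition \ref{FA} gives a strict, lax symmetric monoidal holomorphic precosheaf $\overline\cF$ on $\bS$. From now on, $\cF_V$ denotes the holomorphic prefactorization algebra that $\overline\cF$ defines. On open subsets of $\CC$ it is quasi-isomorphic to the algebra of Definition \ref{FA}, so it is a multiplicative factorization algebra. As in Proposition \ref{descent}, the shuffle map $\cF_V\to\overline\cF$ is a quasi-isomorphism on every object of $\bS$.

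\subsection{The main theorem}

We prove Theorem \ref{thmB} in three steps. We compute the weight spaces of $\cF_V$, show that $\cF_V$ is minimal, and then construct the adjunction.

\subsubsection{Computing the weight spaces}

\begin{prop}\label{weights}
$\cF_V$ is admissible, and $\bV(\cF_V)\cong V$ as vertex algebras, naturally in $V$.
\end{prop}

\begin{proof}
The complex $\cF_V(D)$ is bounded above and has flat terms. Let $\delta\subset\cO'(D^J)$ be the span of the derivatives of the delta functional $\delta_0$. A derivative of order $k$ has weight $k$. For any graded $\CC[z]$-module $M$ we have
\[
e_N\big(\cO'(D^J)\otimes_{\CC[z]}M\big)=\big(\delta\otimes_{\CC[z]}M\big)_{\le N},
\]
which is discrete. This is clear for free $M$, and both sides are right exact.

Take $M=\Delta_\varphi^*B_I$. The right $\cD$-module $\delta\otimes M$ is supported at the origin. By flatness, its subspace killed by all the $z_j$ is $\delta_0\otimes M$, which is the fibre $M|_0$. By Kashiwara's lemma, $\delta\otimes M$ is free on $M|_0$ over the ring of constant coefficient differential operators. Its Spencer complex is therefore a resolution of $M|_0$.

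It follows that $e_N\cF_V(D)$ is quasi-isomorphic to the part of weight at most $N$ in the bar complex of the functor $I\mapsto B_I|_0$. The category of finite sets has the terminal object $pt$, and $B_{pt}|_0=V$. Hence
\[
\iota:V_{\le N}\to e_N\cF_V(D),\qquad a\mapsto\delta_0\otimes a,
\]
is a quasi-isomorphism. This proves admissibility.

To compare the products, define $\tau:B_I\to V[[z]]$ by
\[
\tau(s)=\sum_\alpha\nu\big((\nabla^\alpha s)|_0\big)\frac{z^\alpha}{\alpha!},
\]
where $\nu:B_I|_0\to V$ is induced by $I\to pt$. This is the unique horizontal $\CC[z]$-linear map that equals $\nu$ at the origin. By uniqueness, it is compatible with all maps of finite sets. Since it preserves weights, its component $\tau_l(s)$ in $V_l$ is a polynomial.

The formula $\lambda\otimes s\mapsto\lambda(\tau_l(s))$ on terms of degree zero thus defines a chain map $\tau_l:\cF_V(D)\to V_l$. It transforms dilation by $q$ into multiplication by $q^l$, and $\tau_l\iota$ is the identity on $V_l$. So $\tau_l$ computes the projection $p_l$ on $H^0$.

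For $I=\{1,2\}$, uniqueness gives
\[
\tau\Big(\sum f\,a\otimes b\Big)=e^{z_2T}\sum f\,Y(a,z_1-z_2)b .
\]
The product of $\iota(a)$ placed at $z$ and $\iota(b)$ placed at $0$ is $\delta_{(z,0)}\otimes(a\otimes b)$. Its image under $\tau_l$ is the weight $l$ component of $Y(a,z)b$. Likewise the unit maps to $\vac$. Hence $\iota$ is an isomorphism of vertex algebras.
\end{proof}

\subsubsection{Verifying minimality}

The following result is the main step. Its proof uses a form of the Cousin resolution, built by adding one point at a time.

\begin{prop}\label{key}
For $M$ as in \eqref{M}, the precosheaf $U\mapsto\cO'(U^J)\otimes_{\CC[z]}M$ is minimal.
\end{prop}

\begin{proof}
Write $J=\{1,\dots,n\}$. Let $\mathcal P$ be the Fr\'echet space of principal parts $\sum_{k\ge1}c_kw^{-k}$ that converge for all $w\neq0$. The residue pairing identifies its dual with $\CC\{w\}dw$, where $\CC\{w\}$ is the ring of convergent power series. Here $w^kdw$ has weight $-k-1$.

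\emph{Step 1: the terms of the resolution.} Let $\pi$ be a partition of $\{1,\dots,m\}$, where $0\le m\le n$. Call the least element of a block its centre, and let $c(j)$ be the centre of the block containing $j$. Let $\Conf_\pi(U)$ be the configuration space of the centres, and put
\[
Y_\pi(U)=\Conf_\pi(U)\times U^{n-m},\qquad G_\pi(U)=\cO'(Y_\pi(U))\otimes\bigotimes_{j\le m,\ j\ne c(j)}\CC\{w_j\}dw_j .
\]
A morphism of $\bS$ moves the point of $Y_\pi(U)$, and rescales $w_j$ by its derivative at $z_{c(j)}$. Holomorphic functions on $U^J$ act on $G_\pi(U)$ by the substitution $z_j=z_{c(j)}+w_j$ and Taylor expansion in the $w_j$. This is defined because analytic functionals are carried by compact sets. So $G_\pi\otimes M$ is a strict precosheaf, as in Section \ref{model}. For $m=0$ it is the precosheaf in the statement.

\emph{Step 2: adding a point.} Suppose $m<n$. Let $\pi_0$ be obtained from $\pi$ by adding $\{m+1\}$ as a new block. For a block $b$ of $\pi$, let $\pi_b$ be obtained by adding $m+1$ to $b$.

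The manifold $Y_{\pi_0}(U)$ is the complement in $Y_\pi(U)$ of the disjoint hypersurfaces on which $z_{m+1}$ meets one of the centres. The hypersurface belonging to $b$ is a copy of $Y_{\pi_b}(U)$. Taking principal parts along these hypersurfaces gives a sequence of Fr\'echet spaces
\[
0\to\cO(Y_\pi(U))\to\cO(Y_{\pi_0}(U))\to\bigoplus_b\cO(Y_{\pi_b}(U))\,\widehat\otimes\,\mathcal P\to0 .
\]
It is exact in the middle, since a function without principal parts extends. The last map has a continuous section. Indeed, a principal part in $w=z_{m+1}-z_{c(m+1)}$ is itself a holomorphic function wherever these two points are distinct and lie in the same summand of $U$, and we extend it by zero elsewhere.

Principal parts are natural for affine maps, also in families. Taking duals and tensoring with the remaining factors gives an exact sequence of precosheaves
\[
0\to\bigoplus_bG_{\pi_b}\to G_{\pi_0}\to G_\pi\to0 .
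\]
It is compatible with the action of functions on $U^J$, and stays exact after tensoring with $M$. By Proposition \ref{closure}(1) and descending induction on $m$, it suffices to prove that $G_\pi\otimes M$ is minimal when $m=n$.

\emph{Step 3: the case $m=n$.} Let $i$ and $j$ lie in different blocks whose centres are in the same summand of $U$. The element
\[
z_i-z_j=(z_{c(i)}-z_{c(j)})+(w_i-w_j)
\]
acts invertibly on $G_\pi(U)$, where we set $w_j=0$ for a centre. By factorization, we may therefore replace $M$ by $\boxtimes_bM_b$.

By translation equivariance, $M_b$ is obtained from a graded module $N_b$ over the polynomial ring in the relative coordinates $w_j$ of the block $b$, by adjoining the coordinate of the centre. Consequently
\[
G_\pi\otimes M\cong\Ind(W),\qquad W=\Big(\bigotimes_j\CC\{w_j\}dw_j\Big)\otimes_{\CC[w]}\bigotimes_bN_b ,
\]
where the factor of $(\CC^\times)^\pi$ indexed by $b$ acts through the grading of that block.

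Write each $N_b$ as a filtered colimit of finitely generated graded modules. The $w_j$ have negative weight. So if the $N_b$ are finitely generated, the weights of $W$ are bounded above in each block, and some $e_x$ acts on $W$ as the identity. Proposition \ref{closure}(3) now applies.
\end{proof}

\begin{cor}\label{FVmin}
$\cF_V$ is minimal.
\end{cor}

\begin{proof}
The precosheaf $\overline\cF$ is the total complex of a simplicial object. Its terms are sums of retracts of finite complexes of the precosheaves in Proposition \ref{key}. Apply Proposition \ref{closure}(1), first to $\overline\cF$ and then to the quasi-isomorphism $\cF_V\to\overline\cF$.
\end{proof}

\subsubsection{Constructing the adjunction}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) is Proposition \ref{weights} together with Corollary \ref{FVmin}.

Let $\cF$ be admissible, and put $A=(\cF^\sharp)^w$. The complex $\cF^\sharp(D)$ is dg-flat, and the shuffle map $\cF^\sharp(D)^{\otimes S}\to\cF^\sharp(S\times D)$ is a quasi-isomorphism. Using Lemma \ref{rect}, we find that $A(S,N)$ is dg-flat, with cohomology $\bigotimes_s\bV(\cF)_{\le N_s}$ in degree zero. Thus $H^0A$ is the discrete weight algebra of $\cF$.

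The category $\bW$ lies in degree zero. So $A\leftarrow\tau_{\le0}A\to H^0A$ are quasi-isomorphisms of lax symmetric monoidal $\bW$-modules. Put
\[
\MM\cF=L(H^0A),\qquad\widetilde\MM\cF=L(\tau_{\le0}A)\times_{\cF^\sharp}\cF' .
\]
Both are lax symmetric monoidal, so both define holomorphic prefactorization algebras.

Their values on $D$ are dg-flat. For $\widetilde\MM\cF$ this uses Lemma \ref{born}(4), and the fact that the kernel of $\Dol(Z)\to\cO'(Z)$ is a bounded complex of flat objects. By \eqref{unit}, both algebras are admissible. We obtain natural maps
\[
\MM\cF\longleftarrow\widetilde\MM\cF\longrightarrow\cF .
\]
The left map is a weak equivalence. The right map induces an isomorphism on $\bV$, by \eqref{unit} and Lemma \ref{rect}. It is a weak equivalence exactly when $\cF$ is minimal, since $\widetilde\MM\cF\to\LL\cF$ is a quasi-isomorphism.

In $\Hol$ we therefore have a natural transformation $\epsilon:\MM\to\mathrm{id}$. The map $\bV(\epsilon_{\cF})$ is always an isomorphism, and $\epsilon_{\cF}$ is an equivalence exactly when $\cF$ is minimal.

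By Lemma \ref{weightalg}, the isomorphism $\bV(\cF)\cong\bV(\cF_{\bV(\cF)})$ lifts naturally to the discrete weight algebras. The algebra $\MM\cF$ depends only on the weight algebra of $\cF$. Using Corollary \ref{FVmin}, we get natural equivalences
\begin{equation}\label{final}
\MM\cF\cong\MM\cF_{\bV(\cF)}\simeq\cF_{\bV(\cF)} .
\end{equation}
Hence $\MM(\epsilon_{\cF})$ and $\epsilon_{\MM\cF}$ are equivalences for all $\cF$. By the dual of \cite[Proposition 5.2.7.4]{Lu}, these two conditions imply that $\MM$ is right adjoint to the inclusion of its essential image. That image consists of the minimal objects.

For minimal $\cF$, \eqref{final} gives a natural equivalence $\cF_{\bV(\cF)}\simeq\cF$. Together with $\bV(\cF_V)\cong V$, this proves (3). Finally, for any $\cF\in\Hol$,
\[
\Map_{\Hol}(\cF_V,\cF)\simeq\Map_{\Hol}(\cF_V,\MM\cF)\simeq\Hom_{\VA}(V,\bV(\MM\cF))\cong\Hom_{\VA}(V,\bV(\cF)),
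\]
which proves (2).
\end{proof}

\subsection{Factorization envelopes}

Let $\cL$ be a sheaf of $L_\infty$ algebras on $\CC$ that is a finite sum of shifts of sheaves $\Omega^{0,*}(\omega^{m})\otimes W$, with $m\in\Z$ and $W$ a vector space. Suppose that $\ell_1-\overline\partial$ and the higher brackets are affine-invariant holomorphic polydifferential operators, extended to Dolbeault forms. The \emph{completed envelope} of $\cL$ is
\[
\mathbf U\cL(U)=\Sym(\cL_c(U)[1]),
\]
with the Chevalley--Eilenberg differential and with symmetric powers formed in $\Born$.

A family of morphisms $U\to U'$ over $Z$ is an open embedding $Z\times U\to Z\times U'$. Transport along it sends sections of $\cL_c(U)$ to Dolbeault forms on $Z\times U'$ whose support is proper over $Z$. This operation commutes with $\overline\partial$ and with the brackets. Pairing with $\Dol(Z)$ therefore makes $\mathbf U\cL$ a holomorphic prefactorization algebra.

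\begin{cor}\label{envelopes}
$\mathbf U\cL$ is minimal. If it is admissible, then $\mathbf U\cL\simeq\cF_{\bV(\mathbf U\cL)}$.
\end{cor}

\begin{proof}
Filter $\mathbf U\cL$ by symmetric degree. The $n$th quotient is a retract of $\cL_c[1]^{\otimes n}$. This has a finite filtration whose quotients are sums of shifts of the precosheaves
\[
U\mapsto\Omega_c^{0,*}\big(U^n,\boxtimes_j\omega^{m_j}\big)[n].
\]
Integration against holomorphic sections maps such a precosheaf to $\cO'(U^n)\otimes\bigotimes_j\Theta_j^{1-m_j}$. This map is a quasi-isomorphism: bounded families of smooth forms and of currents give fine resolutions of the same sheaf, and Lemma \ref{born}(3) applies to the currents. The target is minimal by Proposition \ref{key} with $I=\emptyset$. Now use Proposition \ref{closure}(1) and Theorem \ref{thmB}(3).
\end{proof}

\begin{eg}[Toroidal algebras]
Let $F$ be a smooth affine variety, and let $\mathfrak g$ be a Lie algebra with an invariant form. The toroidal prefactorization algebra of \cite{SWW} for $\CC\times F\to\CC$ is the envelope of an $L_\infty$ algebra of the above kind. Its underlying complex is
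\[
\mathfrak g\otimes\CC[F]\otimes\Omega^{0,*}\ \oplus\ \Big(\CC[F]\otimes\Omega^{0,*}[1]\to\CC[F]\otimes\Omega^{1,*}\oplus\Omega^1_{\CC[F]}\otimes\Omega^{0,*}\Big).
\]
After taking compactly supported $\overline\partial$-cohomology on $D$, all weights are non-negative and the arrow is injective. The filtration by symmetric degree then shows that the completed envelope is admissible.

Its weight spaces are spanned by finite products of linear observables, so completion does not affect them. Its vertex algebra is thus the toroidal vacuum module $V$ computed in \cite[Theorem 5.2]{SWW}. By Corollary \ref{envelopes}, the completed toroidal algebra is equivalent to $\cF_V$. In particular, maps from it to any $\cF\in\Hol$ are the same as maps of vertex algebras $V\to\bV(\cF)$. Taking $F$ to be a point gives the affine Kac--Moody case.
\end{eg}

\begin{eg}[A factorization algebra that is not minimal]\label{phantom}
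Let $W$ be the complex $\CC[t]\to\CC\{t\}$ in degrees $-1$ and $0$, where $t$ has weight $+1$. Put
\[
\cF(U)=\Sym(\cO'(U)\otimes W).
\]
This is a multiplicative holomorphic prefactorization algebra. It satisfies descent, because $\cO'(U^n)$ is resolved by currents and (C1) applies.

For $n\geq1$, the complex $e_N(\cO'(D^n)\otimes W^{\otimes n})$ is spanned by finitely many monomials. It is acyclic, since each weight space of $W$ is acyclic. So $\cF$ is admissible and $\bV(\cF)=\CC$. However, $H^0(\cF(D))$ contains $\CC\oplus\CC\{t\}/\CC[t]$ as a summand. Hence $\cF$ is not equivalent to the unit algebra, which is the minimal algebra with vertex algebra $\CC$. The equivalence of Theorem \ref{thmB}(3) therefore does not extend to all admissible factorization algebras.
\end{eg}

\end{document}
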